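\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Exact Reconstruction Criterion for fcc (001) Surfaces with Weak Corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of an fcc (001) surface is determined against all rearrangements of its top layer, of any density, orientation, period and defect content. The result is proved for a class of many-body energies on a rigid, weakly corrugated substrate. In an explicit range of elastic constants, the 1$\times$1 phase is the ground state when the excess surface stress is below the energy of one straight misfit wall and the energy gained by close packing is below the mean corrugation. It reconstructs when either inequality is reversed. The mismatch energy and the heat of the hexagonal reconstruction follow in closed form. At a direct 1$\times$1-to-hexagonal transition, the elastic energy of the stress pays at most a fraction $8/\pi^2$ of the mismatch energy, so the layer must also have an intrinsic preference for close packing.
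\end{abstract}

\maketitle

On Ir, Pt and Au the outermost (001) layer is quasi-hexagonal (hex), whereas on Rh, Pd and Ag it stays square. Fiorentini, Methfessel and Scheffler (FMS) \cite{fms} explained this by weighing a gain, proportional to the excess surface stress $\tau$, against a loss of bonding to the substrate. Three questions remain open. First, their balance refers to one trial structure, the 5$\times$1. Much larger cells \cite{havu}, machine-learned dynamics \cite{owen} and thin sheets \cite{yang} have since been studied, but a comparison of selected structures cannot show that a surface is stable against all others. Second, the loss was obtained as a remainder. Takeuchi, Chan and Ho \cite{tch} had estimated it for Au and Ag from a Frenkel-Kontorova model and set it against the contraction energy of a monolayer, yet Filippetti and Fiorentini \cite{ff} still regarded its independent determination as unsolved. Third, the role of stress is disputed: Bach {\it et al.} \cite{bach} concluded from measurements that the elastic energy released on Au(001) is too small to cause the reconstruction.

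The available analytic criteria \cite{fvdm,dodson,mn,camm} rest on one-dimensional chains or prescribed dislocation patterns. Wall networks \cite{bak}, rotated layers \cite{nm} and the square-to-hexagonal transition of a dipolar layer \cite{granz} have been treated by comparing candidate phases. Continuum and thermodynamic limits for weakly coupled layers \cite{egw,hwl} start from a given lattice, which excludes a change of coordination.

In this Letter we answer the three questions in the limit of weak corrugation, assuming nothing about the structure of the layer. We first state a criterion that is both necessary and sufficient, and exhibit the two instabilities that it contains. We then show that no elastic displacement pattern becomes favourable before a single straight wall does, and extend this bound to arbitrary atomic configurations. Finally we determine how much of the driving force the stress can supply.

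\paragraph*{Technical matters --}
Lengths are measured in surface lattice constants, so the hollow sites form $\Z^2$. A top layer is any finite set $X$ of lateral positions whose mutual distances exceed a fixed $r_{\min}\in(0,1/2)$. Its energy is
\begin{equation}
H_s(X)=\sum_{x\in X}h_x,\qquad h_x=e_x+s^2W(x),
\end{equation}
where $s$ is a small parameter. Atoms are drawn from the bulk, so a perfect 1$\times$1 layer and the bare substrate both have zero energy per area. The corrugation is
\begin{equation}
W(x)=V(a^2+b^2-\lambda a^2b^2),\qquad a=|\sin\pi x_1|,\quad b=|\sin\pi x_2|,
\end{equation}
with $V>0$ and $\lambda\le1$. It equals $V$ on bridge sites and $(2-\lambda)V$ on top sites. Its mean is $\overline W=V(1-\lambda/4)$.

The many-body term $e_x$ depends on the vectors from $x$ to the atoms within a range $R\ge3/2$. Let $\Lambda_h$ be a triangular lattice of density $n_h\in(1,3/2)$; the observed densities are 1.2--1.26 \cite{havu}. We take $R$ different from all distances in $\Z^2$ and $\Lambda_h$. A site is {\it square} if its vectors can be labelled $v_n$, with $n\in\Z^2$ and $0<|n|<R$, so that the distortion
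\[
d_x=\min_{O\in SO(2)}\max_n|v_n-On|
\]
is below a fixed, sufficiently small tolerance. {\it Hex} sites are defined in the same way from $\Lambda_h$. All other sites are {\it defects}. We assume
\begin{equation}
e_x=\begin{cases}
f(v)+s\tau\,\ell(v)&\text{at square sites,}\\
g(v)-s^2G&\text{at hex sites,}
\end{cases}
\end{equation}
while at defects $e_x$ is arbitrary between two positive constants.

The functions $f$, $g$ and $\ell$ vanish when $d_x=0$, and $f,g\ge c\,d_x^2$. Throughout, $c$ and $C$ denote positive constants independent of $s$ and $X$. The functions $f$ and $\ell$ are twice continuously differentiable, rotation invariant, and have the symmetry of the square. For $v_n=(1+F)n$, with strain $\epsilon=(F+F^T)/2$, their leading terms are $\ell=\tr\epsilon$ and
\begin{equation}
f=Q(\epsilon)=\tfrac12C_{11}(\epsilon_{11}^2+\epsilon_{22}^2)+C_{12}\epsilon_{11}\epsilon_{22}+2C_{66}\epsilon_{12}^2 .
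\end{equation}
Thus $s\tau\ge0$ is the excess stress of FMS, ascribed to the top layer, and $s^2G$ is the energy per atom gained by close packing in the absence of corrugation. The powers of $s$ are those for which stress, gain and corrugation compete; they cancel from the criterion. The heat of reconstruction per 1$\times$1 area is
\begin{equation}
E_r=\limsup_{L\to\infty}L^{-2}\sup_{X\subset[0,L]^2}[-H_s(X)]\ \ge0 .
\end{equation}

With $\nu=C_{12}/C_{11}$, $\rho=C_{12}/C_{66}$, $\alpha=8\nu/(1+\nu)$ and $\beta=2\nu/(1-\nu)$, we require
\begin{equation}
0\le\nu\le\tfrac12,\qquad\lambda\le\nu,\qquad\rho\le\tfrac52,\qquad\alpha+\beta+\rho\le6 .
\label{range}
\end{equation}
The elastic conditions hold for Cauchy layers ($C_{12}=C_{66}$) with $\nu\le1/2$ and for isotropic layers with $0\le\nu\le0.46$.

To measure the departure from the 1$\times$1 phase, put $\mu_x=d_x^2+s^2W(x)$ at square sites, $\mu_x=d_x^2+s^2$ at hex sites and $\mu_x=1$ at defects, and let ${\cal M}=\sum_x\mu_x$. Since $|\ell|\le Cd_x$,
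\begin{equation}
h_x\ge c\mu_x-Cs^2 .
\label{crude}
\end{equation}

\paragraph*{Reconstruction criterion --}
Define
\begin{equation}
\tau_w=\frac2\pi\sqrt{2C_{11}V},
\end{equation}
the Frank--van der Merwe threshold of a chain \cite{fvdm,mn}. We shall prove the following.

{\it (a) If $\tau<\tau_w$ and $G<\overline W$, then for all sufficiently small $s$ every configuration obeys $H_s\ge c{\cal M}$. The 1$\times$1 surface is a ground state, and $E_r=0$ exactly.}

{\it (b) If $\tau>\tau_w$ or $G>\overline W$, then $E_r\ge cs^2$ for all sufficiently small $s$. The surface reconstructs.}

{\it (c) If $\tau\le\tau_w$, then}
\begin{equation}
\lim_{s\to0}E_r/s^2=n_h\max(G-\overline W,0).
\label{heat}
\end{equation}
{\it If also $G>\overline W$, large layers whose energy per area is within $o(s^2)$ of the optimum have $n_h-o(1)$ hex sites per unit area.}

Two trial states give {\it (b)}. For the first, cut a translate of $\Lambda_h$ to the box and average over translations. The mean energy is $s^2n_h(\overline W-G)L^2+O(L)$, whence
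\begin{equation}
E_r\ge s^2n_h(G-\overline W).
\label{trial}
\end{equation}
For the second, place atoms at $m+(U(sm_1),0)$, $m\in\Z^2$, where $U$ is smooth and $U(\xi+\xi_0)=U(\xi)-1$. This inserts one row per period, and for small $s$ all interior sites remain square. The mean energy per site is
\[
\frac{s^2}{\xi_0}\left[\int_0^{\xi_0}\left(\tfrac12C_{11}U'^2+V\sin^2\pi U\right)d\xi-\tau+o(1)\right].
\]
The infimum of the integral over $U$ and $\xi_0$ is $\int_0^1\sqrt{2C_{11}V}\sin\pi U\,dU=\tau_w$, which proves {\it (b)}. It remains to show that nothing else does better.

\paragraph*{Straight walls vs. wall networks --}
For $C_{12}\ne0$ the two displacement components are coupled, and walls might lower their energy by tilting, bending or crossing. We exclude this by bounding the energy density below by a divergence, a device that Jin and Kohn \cite{jk} used for a different wall problem.

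For a displacement $u$ let $a=|\sin\pi u_1|$ and $b=|\sin\pi u_2|$. Let $\psi$ be an even function with $\psi''(z)=|\sin z|$, put $\sigma_0=\sqrt{2C_{11}V}$, and define
\begin{equation}
\Psi(u)=\frac{\sigma_0}{\pi^2}\left[\psi(\pi u_1)+\psi(\pi u_2)+\frac\nu2\,\frac{a^2b^2}{a+b}\right].
\label{psi}
\end{equation}
With $p=a+b$, its Hessian $\Sigma$ has the entries
\begin{align*}
\Sigma_{11}/\sigma_0&=a+\nu\left[\frac{b^4(1-a^2)}{p^3}-\frac{a^2b^2(a+2b)}{2p^2}\right],\\
|\Sigma_{12}|/\sigma_0&=\nu\,\frac{ab(a^2+3ab+b^2)}{p^3}\sqrt{(1-a^2)(1-b^2)},
\end{align*}
and $\Sigma_{22}$ follows by exchanging $a$ and $b$. The derivative of $a^2b^2/p$ with respect to $a$ vanishes at $a=0$, and likewise for $b$, so the kinks of $a$ and $b$ contribute nothing. Hence $\Sigma$ is continuous and periodic, is $O(|u|)$ at the origin, and has mean $\tau_w$ times the identity.

We claim that its complementary energy never exceeds the corrugation:
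\begin{equation}
Q^*(\Sigma)\equiv\frac{(\Sigma_{11}+\Sigma_{22})^2}{4C_{11}(1+\nu)}+\frac{(\Sigma_{11}-\Sigma_{22})^2}{4C_{11}(1-\nu)}+\frac{\Sigma_{12}^2}{2C_{66}}\le W(u).
\label{dual}
\end{equation}
For $p>0$ put $y=ab\in[0,1]$ and $t=ab/p^2\in[y/4,1/4]$. Then
\begin{align*}
(\Sigma_{11}+\Sigma_{22})/\sigma_0&=p\,(1+\nu-\nu tA),& A&=4-2t+\tfrac12y(5-4t),\\
(\Sigma_{11}-\Sigma_{22})/\sigma_0&=(a-b)(1-\nu+\nu tB),& B&=2+\tfrac32y .
\end{align*}
Also $|\Sigma_{12}|/\sigma_0\le\nu pt(1+t)(1-y)$, because $(1-a^2)(1-b^2)\le(1-y)^2$. Using $(a-b)^2=p^2(1-4t)$ and $W=Vp^2(1-2t-\lambda yt)$ and expanding the squares, we find
\[
\frac{W-Q^*}{Vp^2}\ge(\nu-\lambda)yt+\nu t^2(6+4y-T),
\]
where
\[
T=\alpha(A/4)^2+\beta(1-4t)(B/2)^2+\rho(1+t)^2(1-y)^2 .
\]
Since $T$ is convex in $t$, it suffices to check $T\le6+4y$ at the two ends of the interval. Note that $\alpha\le8/3$ and $\beta\le2$.

At $t=y/4$ the coefficients of $\alpha$, $\beta$ and $\rho$ satisfy
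\[
(1+\tfrac y2-\tfrac{y^2}8)^2\le1+y,\qquad(1-y)(1+\tfrac{3y}4)^2\le1+\tfrac y2,\qquad(1+\tfrac y4)^2(1-y)^2\le1 .
\]
Therefore $T\le\alpha+\beta+\rho+(\alpha+\beta/2)y\le6+4y$. At $t=1/4$ we have $T=\alpha(\frac78+\frac y2)^2+\frac{25}{16}\rho(1-y)^2$, which is convex in $y$. It is at most $\frac{49}{24}+\frac{125}{32}<6$ at $y=0$ and at most $\frac{121}{24}<10$ at $y=1$. This proves Eq.~(\ref{dual}).

Now let $\tau\le\tau_w$ and set $P(u)=\tau u-(\tau/\tau_w)\nabla\Psi(u)$. This field is periodic and continuously differentiable, and $P(u)=\tau u+O(|u|^2)$. Because $Q^*$ is the Legendre transform of $Q$, every displacement field $u(\xi)$ with strain $\epsilon$ satisfies
\begin{equation}
Q(\epsilon)+\tau\tr\epsilon+W(u)-\operatorname{div}P(u)=Q(\epsilon)+\frac{\tau}{\tau_w}\Sigma(u)\!:\!\epsilon+W(u)\ge0 .
\label{calib}
\end{equation}
The divergence of a bounded field averages to zero, so no elastic pattern has negative mean energy. Averaging Eq.~(\ref{dual}) over $u$ and using the convexity of $Q^*$ also gives
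\begin{equation}
\min_\epsilon[Q(\epsilon)+\tau\tr\epsilon]=-\frac{\tau^2}{C_{11}+C_{12}}\ge-\overline W .
\label{float}
\end{equation}

\paragraph*{Arbitrary atomic configurations --}
The atomistic counterpart of Eq.~(\ref{calib}) is the following estimate. {\it If $\tau\le\tau_w$ and $G=\overline W$, then for each $\eta>0$ and all sufficiently small $s$,}
\begin{equation}
H_s(X)\ge-\eta\,{\cal M}(X)\quad\text{\it for every }X.
\label{key}
\end{equation}
We prove it in five steps.

{\it (i) Localization.} Let $\ell_n=\partial\ell/\partial v_n$ at the perfect environment $v_n=n$. Inversion symmetry gives $\sum_n\ell_n=0$, and the normalization of $\ell$ gives $\sum_n\ell_n\otimes n=1$. Fix a smooth nonzero $\phi_1\ge0$ supported in the unit disc, and let $\phi(\xi)=\phi_1(\xi/r)$ with $r\ge1$. For a window centred at $z$ define
\begin{align*}
J&=\sum_x\phi(sx-z)\,h_x+K,\\
K&=s\sum_xP(x)\cdot\sum_n\ell_n\,\phi(sx+sn-z),\\
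M&=\sum_{|sx-z|<3r}\mu_x .
\end{align*}
On integration over $z$ the term $K$ vanishes, $J$ gives $r^2H_s\int\phi_1$, and $M$ gives $9\pi r^2{\cal M}$. It is therefore enough to find, for each $\eta$, an $r$ such that $J\ge-\eta M$ for all $X$, $z$ and small $s$. Below, $c_0$ and $C_0$ are constants that are independent of $r$ as well.

Fix a large $r$ and suppose that $J<-\eta M$ along a sequence $s\to0$. We pass to subsequences freely. A lattice translation makes $z=O(s)$, and we absorb this shift in $\phi$. Taylor expansion gives
\begin{equation}
K=s^2\sum_xP(x)\cdot\nabla\phi(sx)+o(1),\qquad|K|\le C_0r+o(1).
\label{flux}
\end{equation}
Together with Eq.~(\ref{crude}) this bounds $J$ from below, so $M$ is bounded.

{\it (ii) Local structure.} The number of defects with $|sx|<3r$ is now bounded, so their scaled positions $\xi=sx$ converge to a finite set $S$. Let $\Omega$ be the disc of radius $3r$ with $S$ removed. Atoms within a scaled distance $\delta$ of $S$ contribute at least $-C\delta^2$ to $J$. We may thus estimate $\liminf J$ on discs $D$ with closure in $\Omega$, combine these by a partition of unity, and let $\delta\to0$.

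Near such a disc there are no defects for small $s$. Neighbouring sites then have the same type, since their environments overlap. The elementary cells around a site tile its neighbourhood, contain no further atom, and agree with those of its neighbours. As $D$ is simply connected, either it is empty, or its atoms $x_m$ fill it and are labelled by the points $m$ of one lattice, $\Z^2$ or $\Lambda_h$. The same alternative holds throughout $\Omega$, which is connected.

The rigidity theorem of Friesecke, James and M\"uller \cite{fjm} states that for any $H^1$ map $Y$ on a disc there is a rotation $O$ with
\[
\|\nabla Y-O\|_{L^2}\le C\,\|{\rm dist}(\nabla Y,SO(2))\|_{L^2},
\]
where $C$ does not depend on the radius. Apply it to the piecewise affine interpolation of $x_m\mapsto m$. With the Poincar\'e inequality it yields
\begin{equation}
x_m=O_sm+\gamma_s+w_m,\qquad\|w\|^2_{H^1(D)}\le CM,
\label{chart}
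\end{equation}
where $\gamma_s$ is a constant vector and $w$ is interpolated as a function of $\xi$. The function $sw$ is uniformly Lipschitz and tends to zero in $L^2$, hence uniformly. On slightly smaller discs we may therefore use the regular grid $s(O_sm+\gamma_s)$ for $\xi$. We may assume that $O_s\to O$, and that $w$ converges weakly in $H^1$ and strongly in $L^2$.

For a square layer and any smooth $\zeta\ge0$ supported in $D$,
\begin{equation}
\liminf\sum_x\zeta(sx)\,e_x\ge\int\zeta\,[Q(\epsilon)+\tau\tr\epsilon],
\label{lsc}
\end{equation}
where $\epsilon$ is the symmetric part of $O^T\nabla w\,O$. This follows by the standard linearization argument \cite{dnp}. The quotients $O_s^T(w_{m+n}-w_m)/s$ converge weakly in $L^2$ to $O^T\nabla w\,On$. The term linear in them converges, and the remainder of $s\tau\ell$ sums to $O(s)$. Sites where some difference $|w_{m+n}-w_m|$ exceeds $\sqrt s$ form a vanishing fraction, and there we use $f\ge0$. On the other sites we replace $f$ by its quadratic Taylor term, with total error $o(1)$. That term is a nonnegative quadratic form, so its integral is weakly lower semicontinuous. The same argument for $f$ alone, with $f\le Cd_x^2$, shows that $\epsilon\in L^2(\Omega)$.

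For a square layer, choose the labels so that the angle $\theta_s$ of $O_s$ lies in $[-\pi/4,\pi/4]$. By Eq.~(\ref{chart}), the angles on overlapping discs agree modulo $\pi/2$ up to $O(s)$. Hence either $|\theta_s|/s\to\infty$ on all discs, or $\theta_s=O(s)$ on all discs.

{\it (iii) Layers out of registry.} Suppose that the layer is hex, or square with $|\theta_s|/s\to\infty$. The nonconstant harmonics $e^{2\pi ik\cdot x}$ of $W$ have $|k|^2=1$ or $2$. Let $q_s$ be the distance from $O_s^Tk$ to the dual lattice of the layer. In the square case $q_s\ge c|\theta_s|$. In the hex case $q_s\ge c$, because the shortest dual vectors have squared length $2n_h/\sqrt3\in(1,2)$ and the next have three times that.

Along some basis vector of the layer, the phase factor $e^{2\pi ik\cdot O_sm}$ thus changes by at least $cq_s$ per step. Summation by parts in that direction, with Eq.~(\ref{chart}) and the Cauchy-Schwarz inequality, gives
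\[
\Big|s^2\sum_m\zeta(sx_m)\,e^{2\pi ik\cdot x_m}\Big|\le Cs/q_s\to0 .
\]
So $W$ may be replaced by $\overline W$. The limiting energy density is then nonnegative: for hex layers because $G=\overline W$, and for square layers by Eqs.~(\ref{float}) and (\ref{lsc}). Equation (\ref{flux}) gives $\liminf J\ge-C_0r$. On the other hand, the terms $s^2$ or $s^2W$ in $\mu_x$ give $\liminf M\ge c_0r^2$. This contradicts $J<-\eta M$ once $r>C_0/(c_0\eta)$.

{\it (iv) Aligned layers.} If the layer is square with $\theta_s=O(s)$, a shift of labels gives $x_m=m+u_m$ with $u$ bounded in $H^1(D)$. The limit $u$ is defined on $\Omega$ modulo $\Z^2$ and has strain $\epsilon$. By Eqs.~(\ref{flux}) and (\ref{lsc}) and strong convergence,
\[
\liminf J\ge\int\big\{\phi\,[Q(\epsilon)+\tau\tr\epsilon+W(u)]+P(u)\cdot\nabla\phi\big\}.
\]
The field $P(u)$ is single valued and bounded, so its flux through small circles around $S$ tends to zero. Its divergence is bounded by $C|\epsilon|$ and is integrable. We may therefore integrate by parts, and Eq.~(\ref{calib}) gives $\liminf J\ge0$. The same conclusion holds if $\Omega$ is empty of atoms. In both cases $J<-\eta M$ forces $M\to0$.

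{\it (v) Small perturbations.} If $M\to0$ there are eventually no defects, and we take $D$ to be the disc of radius $2r$. It is not empty, since $J<0$. The limit $u$ lies in $H^1$ and has $W(u)=0$, so it is a constant integer vector, which we make zero by relabelling. The affine function $u-w$ then tends to zero uniformly. Consequently
\[
|u-w|={\rm dist}(u-w,\Z^2)\le C\sqrt{W(u)}+|w| .
\]
All norms on affine functions are equivalent, so $\|u\|^2_{H^1(D)}\le CM$.

In $J$, drop the nonnegative terms $f$ and $W$, replace $\ell$ by $\sum_n\ell_n\cdot(u_{m+n}-u_m)$, and replace $x_m$ by $m$ inside $\phi$. The two replacements cost $O(s\|u\|_{H^1}^2)=O(sM)$; in $K$ this uses $\sum_n\ell_n=0$ and $|P(u)|\le C|u|$. Summation by parts, with $\ell_{-n}=-\ell_n$, leaves
\[
J\ge s\sum_m[P(u_m)-\tau u_m]\cdot\sum_n\ell_n\,\phi(sm+sn)-O(sM).
\]
The inner sum is at most $C_0s/r$ in modulus, and $|P(u)-\tau u|\le C_0[W(u)+|u|^3]$. The Sobolev inequality gives $s^2\sum|u_m|^3\le CM^{3/2}$. Hence $J\ge-(C_0/r)M-o(M)$, a contradiction for $r>C_0/\eta$. Equation (\ref{key}) is proved.

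To obtain {\it (a)}, choose $\kappa\in(0,1)$ with $\tau\le(1-\kappa)\tau_w$ and $G<(1-\kappa)\overline W$. Form $H'_s$ by multiplying $f$, $g$, $W$ and the defect energies by $1-\kappa$ and replacing $G$ by $(1-\kappa)\overline W$. This preserves Eq.~(\ref{range}) and multiplies $\tau_w$ by $1-\kappa$, so Eq.~(\ref{key}) applies to $H_s'$. Comparison site by site gives $H_s-H'_s\ge c{\cal M}$. Taking $\eta=c/2$ proves {\it (a)}.

To obtain {\it (c)}, consider $X\subset[0,L]^2$ with $H_s\le0$ and $N_h$ hex sites. Equation (\ref{crude}) gives ${\cal M}\le Cs^2L^2$. Since $G$ enters linearly, Eq.~(\ref{key}) gives
\[
-H_s\le s^2(G-\overline W)N_h+C\eta s^2L^2 .
\]
The Voronoi cell of a hex site has bounded diameter and area at least $1/n_h-Cd_x$. By the Cauchy-Schwarz inequality $\sum d_x\le CsL^2$, so $N_h\le(n_h+Cs)L^2+O(L)$. As $\eta$ is arbitrary, comparison with Eq.~(\ref{trial}) proves both assertions of {\it (c)}.

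Some restriction like Eq.~(\ref{range}) is needed. Tilt the optimal single-wall profile $U$ by setting $u=(U,\vartheta\delta U'')$, evaluated at $\xi_1+\vartheta\xi_2$, with $\delta>0$. Its energy per unit length in $\xi_2$ changes by
\[
\vartheta^2\Big[-C_{12}\,\delta\int U''^2+O(\delta^2)+O(C_{66})\Big]+O(\vartheta^4).
\]
For $C_{12}>0$ and very small $C_{66}$ this can be made negative, and the threshold falls below $\tau_w$. It cannot fall far. Drop the last term of Eq.~(\ref{psi}) and multiply the rest by $\sqrt{1-\nu^2}$. Then $Q^*=V(a^2+b^2-2\nu ab)$, which is at most $W$ whenever $0\le\nu<1$ and $\lambda\le2\nu$. In that range, for any $C_{66}>0$, the same proof gives {\it (a)} and {\it (c)} with $\tau_w$ replaced by $\sqrt{1-\nu^2}\,\tau_w$.

\paragraph*{Role of the surface stress --}
Equation (\ref{heat}) has the gain-minus-loss form of FMS, but it is now the optimum over all structures. The loss is $\overline W$ per overlayer atom, that is, half the bridge energy plus a quarter of the top energy. In the model both are obtained by sliding an unreconstructed layer. Registry, rotation and period affect $E_r$ only at higher order. This is consistent with the finding \cite{havu} that rotating the hex layer on Au(001) changes the energy by an order of magnitude less than the reconstruction does.

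By Eq.~(\ref{float}), a square layer that is free to contract gains $\tau^2/(C_{11}+C_{12})$ per atom. We therefore write
\begin{equation}
G=\Delta+\frac{\tau^2}{C_{11}+C_{12}},
\end{equation}
where $\Delta$ is the advantage of the hex layer over the {\it stress-free} square layer. The elastic part of the gain is quadratic in $\tau$, and it is exhausted at a strain of order $s$, well before close packing is reached. For $\Delta<\overline W$, statements {\it (a)} and {\it (b)} give the critical stress
\begin{equation}
\tau_c=\min\left\{\frac2\pi\sqrt{2C_{11}V},\ \sqrt{(C_{11}+C_{12})(\overline W-\Delta)}\right\}.
\label{tauc}
\end{equation}
This makes precise, within the model, the critical-strain criterion suggested in Refs.~\cite{dodson,ff}.

The second entry in Eq.~(\ref{tauc}) is the smaller one exactly when
\begin{equation}
\Delta>\Delta_*=\overline W-\frac{8V}{\pi^2(1+\nu)} .
\end{equation}
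In that case {\it (c)} shows that the surface passes directly from the 1$\times$1 phase to a complete hex layer as $\tau$ crosses $\tau_c$. For $\Delta<\Delta_*$ the surface first yields to square-coordinated walls. At that point $G<\overline W$, and no layer made only of hex sites and defects has negative energy, as one sees by applying {\it (a)} with $\tau=0$. At a direct transition, therefore,
\begin{equation}
\frac{\tau_c^2/(C_{11}+C_{12})}{\overline W}\le\frac{8}{\pi^2(1+\nu)(1-\lambda/4)}\le\frac8{\pi^2}.
\end{equation}
The first bound is approached as $\Delta\downarrow\Delta_*$, and equals 61\% for $\nu=1/3$, $\lambda=0$.

The two opposing views are thus compatible. Raising the stress does trigger the hex reconstruction, as FMS argued. The stored elastic energy is nevertheless insufficient to pay for a direct transition, as Bach {\it et al.} inferred. The rest must come from $\Delta$, which may share the electronic origin of the stress \cite{fms,tch,havu}.

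These results are theorems about a zero-temperature layer on a rigid substrate, and the proof does not estimate how small $s$ must be. In real metals the corrugation need not be small compared with the defect energies, so corrections are to be expected. We have not computed $V$, $\Delta$ or the layer moduli for any element, and make no claim to improve the first-principles energies of Ref.~\cite{havu}.

\paragraph*{Summary --}
For weak corrugation, an fcc (001) top layer has two stability thresholds, one for straight misfit walls and one for a floating hex layer. No other structure, periodic or not, becomes favourable earlier. The critical stress is given by Eq.~(\ref{tauc}) and the heat of the hex reconstruction by Eq.~(\ref{heat}), with a mismatch energy equal to the mean corrugation. At a direct transition to the hex phase, the elastic energy of the surface stress supplies at most $8/\pi^2$ of that mismatch energy.

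\end{document}
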